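\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{statement}[thm]{Statement}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem*{thmStar}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ZFC}{\textsf{ZFC}}

\begin{document}

\title{Changing the Heights of Automorphism Towers\\ without Souslin Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
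\maketitle

\begin{abstract}
We give a short proof of the theorem of Fuchs and Hamkins that the constructible universe contains groups whose automorphism tower heights can be prescribed by forcing. It uses no diamond principle, and the forcing simply adds a Cohen subset to one regular cardinal. A variation using c.c.c.\ forcing shows that such groups exist in every model of \ZFC.
\end{abstract}

\section{Introduction}

A centerless group $G$ sits inside $\Aut(G)$ as the group of inner automorphisms, and $\Aut(G)$ is again centerless. Repeating this step, with unions at limit stages, produces the \emph{automorphism tower}
\[ G=G_0\le G_1\le\cdots\le G_\xi\le G_{\xi+1}=\Aut(G_\xi)\le\cdots. \]
Thomas \cite{Tho85} showed that $G_{\xi+1}=G_\xi$ for some $\xi$. The least such $\xi$ is the \emph{height} of the tower. Hamkins \cite{Ham98} extended the termination theorem to groups with center, but we need only the centerless case.

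Forcing can add automorphisms, so the height depends on the universe as well as on the group. Thomas \cite{Tho98} found a group whose height rises from $0$ in a c.c.c.\ extension, and another whose height falls from $2$ to $1$ as soon as a real is added. A positive height cannot fall to $0$, because an outer automorphism stays outer. Hamkins and Thomas \cite{HT00} proved by class forcing that consistently there is no other constraint, in the following strong sense.

\begin{statement}\label{statement}
Whenever $\alpha<\lambda$ are ordinals, there is a centerless group $G$ such that the automorphism tower of $G$ has height $\alpha$, and each $\beta$ with $0<\beta<\lambda$ is the height of the tower of $G$ in some forcing extension preserving cardinals and cofinalities.
\end{statement}

They added rigid Souslin trees whose isomorphism relation can be controlled by further forcing, and built the groups from iterated wreath products acting on copies of these trees. Fuchs and Hamkins then constructed suitable trees from diamond sequences, first for finite heights \cite{FH09} and afterwards in general. Here $\mathrm{CF}_\kappa$ is the set of ordinals below $\kappa^+$ of cofinality $\kappa$.

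\begin{thm}[\cite{FH08}]\label{thm:FH}
Statement \ref{statement} is true in $L$. It is true whenever $2^{<\kappa}=\kappa$ and $\diamondsuit_{\kappa^+}(\mathrm{CF}_\kappa)$ both hold for a proper class of regular cardinals $\kappa$.
\end{thm}

Souslin trees are also the tool of Fuchs \cite{Fuc08}, who obtains them from closed maximality principles, and of Fuchs and L\"ucke \cite{FL12}, who change heights repeatedly. We prove Theorem \ref{thm:FH} without the trees and without the wreath products. The diamond hypothesis then disappears.

\begin{mainthm}\label{main}
If $2^{<\kappa}=\kappa$ for a proper class of regular cardinals $\kappa$, then Statement \ref{statement} holds, with each extension obtained by adding a Cohen subset to a single regular cardinal. In particular, Statement \ref{statement} holds under the {\rm GCH}, and hence in $L$.
\end{mainthm}

The earlier proofs work hard to ensure that forcing adds only the intended automorphisms of an auxiliary structure. We let it add many, but arrange that they form, modulo the old ones, a direct sum of copies of a module chosen in advance. The height depends on the module and not on the number of copies.

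Section \ref{sec:construction} contains the whole proof. It quotes only the standard passage from normalizer towers to automorphism towers, Facts \ref{fact:Thomas} and \ref{fact:field}, on which the earlier proofs also rest. Two further ingredients have close precedents. L\"ucke and Shelah \cite{LS14} represent inverse limits as automorphism groups, and use the stabilization of finite supports to compute such limits. Halevi and Kaplan \cite{HK26}, adapting an example of Hartley, obtain long normalizer towers from the iterated fixed points of a triangular action on a vector space. Our triangular group is of the kind introduced by McLain \cite{McL54}.

Fuchs and Hamkins \cite{FH08} left open whether every model of \ZFC\ has groups as in Statement \ref{statement}. Section \ref{sec:zfc}, which is not needed for the Main Theorem, answers this by changing one step of the proof. The result, Corollary \ref{cor:zfc}, is:

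\begin{thmStar}
Statement \ref{statement} is provable in \ZFC, and the forcing can be taken to be c.c.c.
\end{thmStar}

\section{The Construction}\label{sec:construction}

We begin with some terminology. The \emph{normalizer tower} of a subgroup $H$ in an ambient group is defined by $N_0(H)=H$, by letting $N_{\xi+1}(H)$ be the normalizer of $N_\xi(H)$, and by taking unions at limits. Its \emph{height} is the least $\xi$ with $N_{\xi+1}(H)=N_\xi(H)$.

For a group $\Gamma$, a \emph{$\Gamma$-module} is a vector space over $\Q$ on which $\Gamma$ acts linearly. A \emph{diagram} $\D$ consists of a set-indexed family of $\Gamma$-modules $D_j$ and a set of module homomorphisms between them. A \emph{thread} is a choice of elements $a_j\in D_j$ such that $\varphi(a_j)=a_k$ for each map $\varphi:D_j\to D_k$ of $\D$. Diagrams always belong to the ground model $V$, and $W$ denotes either $V$ or a forcing extension of it. The threads lying in $W$ form a $\Gamma$-module $\Th^W(\D)$, and we put
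\[ \New^W(\D)=\Th^W(\D)/\Th^V(\D). \]

All the set theory in the proof of the Main Theorem is in the next result.

\begin{thm}\label{thm:threads}
Assume that $2^{<\kappa}=\kappa$ for a proper class of regular $\kappa$. Given a group $\Gamma$ and $\Gamma$-modules $K_\beta$ for $0<\beta<\lambda$, there is a diagram $\D$ with the following property. For each such $\beta$, adding a Cohen subset to a suitable regular cardinal gives an extension $W$, with the same cardinals and cofinalities, in which $\New^W(\D)$ is a direct sum of one or more copies of $K_\beta$.
\end{thm}

\begin{proof}
Choose a strictly increasing sequence $\langle\kappa_\gamma\mid 0<\gamma<\lambda\rangle$ of uncountable regular cardinals above $\lambda$ with $2^{<\kappa_\gamma}=\kappa_\gamma$. Let $\Q^\xi$ be the space of all functions $\xi\to\Q$ in $V$. The modules of $\D$ are
\[ \Q^\xi\otimes K_\gamma\qquad(0<\gamma<\lambda,\ \ \xi<\kappa_\gamma), \]
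with $\Gamma$ acting on the second factor. Its maps are the restrictions $\Q^\xi\otimes K_\gamma\to\Q^\zeta\otimes K_\gamma$ for $\zeta<\xi<\kappa_\gamma$.

Suppose that $W$ has the same cofinalities as $V$. Let $C^W_\gamma$ be the space of those $f:\kappa_\gamma\to\Q$ in $W$ whose proper initial segments all lie in $V$. Once a basis of $K_\gamma$ is fixed, an element of $\Q^\xi\otimes K_\gamma$ is a finitely supported family of functions on $\xi$, indexed by that basis. Along a thread these finite supports increase with $\xi$, so they stabilize, as $\kappa_\gamma$ has uncountable cofinality. Hence, in $W$,
\[ \Th^W(\D)=\prod_{0<\gamma<\lambda}\bigl(C^W_\gamma\otimes K_\gamma\bigr). \]

Now fix $\beta$ and let $W$ be the extension by $\Add(\kappa_\beta,1)$. This forcing is ${<}\kappa_\beta$-closed and has size $\kappa_\beta$, so it preserves cardinals and cofinalities. The generic function $\kappa_\beta\to2$ belongs to $C^W_\beta\setminus C^V_\beta$. For $\gamma<\beta$, closure gives $C^W_\gamma=C^V_\gamma$. The same equality holds for $\gamma>\beta$. Indeed, each proper initial segment of a function $f\in C^W_\gamma$ is decided by a condition in the generic filter. Since $\kappa_\gamma$ is regular and larger than the forcing, one of these conditions decides unboundedly many of the segments, and so $f\in V$.

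The forcing adds no $\lambda$-sequences of ground model sets, so the product of the factors with $\gamma\ne\beta$ is unchanged. Therefore
\[ \New^W(\D)\cong\bigl(C^W_\beta/C^V_\beta\bigr)\otimes K_\beta, \]
and $C^W_\beta/C^V_\beta$ is a nonzero vector space on which $\Gamma$ acts trivially.
\end{proof}

\noindent\emph{Remark.} The $\kappa_\gamma$ may be as large as we please. So, as in \cite{FH08}, the forcing can be chosen to add no sequences of ordinals of any length specified in advance.

\medskip

To turn diagrams into groups, we use two known results.

\begin{fact}[Thomas \cite{Tho85}; see {\cite[\S2]{HT00}}]\label{fact:Thomas}
If $F$ is a field with more than three elements and $H\le\Aut(F)$, then $\PGL(2,F)\rtimes H$ is centerless, and its automorphism tower consists of the groups $\PGL(2,F)\rtimes N_\xi(H)$, where the normalizers are taken in $\Aut(F)$. In particular, the two towers have the same height.
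\end{fact}

\begin{fact}[Fried and Koll\'ar \cite{FK82}; see {\cite[\S2]{HT00}} for this form]\label{fact:field}
For every graph there is a field $F$ containing its vertices such that, in every $W$, restriction to the vertices is an isomorphism of $\Aut(F)$ onto the automorphism group of the graph.
\end{fact}

Every infinite structure in a finite language is bi-interpretable with a graph \cite[\S5.5]{Hod93}, and a bi-interpretation remains one in every $W$. So for any such structure there is an infinite field with the same automorphism group in every $W$, by an identification extending the one in $V$.

\begin{lem}\label{lem:coding}
Let $U\le\Gamma$ be groups and $\D$ a diagram of $\Gamma$-modules. There is a centerless group $G$ such that, in every $W$, the automorphism tower of $G$ has the same height as the normalizer tower of $U$ in $\New^W(\D)\rtimes\Gamma$.
\end{lem}

\begin{proof}
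Form a structure on the disjoint union of the group $\Gamma$ and the groups $D_j\rtimes\Gamma$. It has one binary relation for each of the following maps:
\begin{enumerate}
\item right multiplication on one of these groups by one of its elements;
\item the projections $D_j\rtimes\Gamma\to\Gamma$, and the homomorphisms $D_j\rtimes\Gamma\to D_k\rtimes\Gamma$ induced by the maps of $\D$.
\end{enumerate}
A permutation preserves the relations of the first kind exactly when it acts on each of the groups as left multiplication by an element of that group. It then preserves those of the second kind exactly when these elements have the form $g\in\Gamma$ and $(a_j,g)\in D_j\rtimes\Gamma$, where $(a_j)_j$ is a thread. Thus the automorphism group in $W$ is $\Th^W(\D)\rtimes\Gamma$.

To make the language finite, list the relations as $\langle E_\xi\mid\xi<\theta\rangle$ with $\theta$ infinite, allowing repetitions. Adjoin a disjoint copy of $(\theta,<)$, and replace the $E_\xi$ by the single relation $\{(\xi,a,b)\mid (a,b)\in E_\xi\}$. Well-orders are rigid in every $W$, so the automorphism group is unaffected. By Fact \ref{fact:field}, we obtain an infinite field $F\in V$ with
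\[ \Aut^W(F)=\Th^W(\D)\rtimes\Gamma \]
in every $W$, the ground model automorphisms forming the subgroup $\Th^V(\D)\rtimes\Gamma$.

Let $H=\Th^V(\D)\rtimes U$ and $G=\PGL(2,F)\rtimes H$. By Fact \ref{fact:Thomas}, applied in $W$, the automorphism tower of $G$ has the same height as the normalizer tower of $H$ in $\Aut^W(F)$. The subgroup $\Th^V(\D)$ of $H$ is normal in $\Aut^W(F)$, being a submodule of $\Th^W(\D)$. Factoring it out does not change the height, and leaves the normalizer tower of $U$ in $\New^W(\D)\rtimes\Gamma$.
\end{proof}

It remains to choose the modules. Each will have two summands. One makes the tower grow for $\beta$ steps, and the other stops the original tower of height $\alpha$ after at most one step.

\begin{lem}\label{lem:algebra}
For any $\alpha<\lambda$, there are groups $U\le\Gamma$ and $\Gamma$-modules $K_\beta$, for $0<\beta<\lambda$, such that in every $W$:
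\begin{enumerate}
\item the normalizer tower of $U$ in $\Gamma$ has height $\alpha$;
\item if $A$ is a direct sum of one or more copies of $K_\beta$, then the normalizer tower of $U$ in $A\rtimes\Gamma$ has height $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
We first record how to compute normalizers. Let $A$ be a module for a group $\Delta$, let $S\le\Delta$, and let $B\subseteq A$ be an $S$-invariant subspace. Write $\Fix_S$ for the space of vectors fixed by $S$. Then the normalizer of $B\rtimes S$ in $A\rtimes\Delta$ is $B'\rtimes S'$, where
\begin{equation}\label{eq:normalizer}
B'/B=\Fix_S(A/B),\qquad S'=\{g\in N_\Delta(S)\mid gB=B\}.
\end{equation}
Indeed, if $ag$ normalizes $B\rtimes S$, with $a\in A$ and $g\in\Delta$, then it normalizes the intersection $B$ with $A$ and the image $S$ in $\Delta$, so $g\in S'$. Every element of $S'$ normalizes $B\rtimes S$. Finally, $a\in A$ does so exactly when $a\in B'$, because $asa^{-1}=(a-sa)s$ for $s\in S$.

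Let $M$ be the rational vector space with basis $\langle e_\zeta\mid\zeta<\lambda\rangle$, and let $M_\xi$ be the span of $\{e_\zeta\mid\zeta<\xi\}$. For $\xi<\zeta<\lambda$, let $u_{\xi\zeta}$ be the automorphism of $M$ that sends $e_\zeta$ to $e_\zeta+e_\xi$ and fixes the other basis vectors. Let $U$ be the group these generate. It preserves each $M_\xi$ and acts trivially on $M_{\xi+1}/M_\xi$. If $m\notin M_{\xi+1}$, then $m$ has a coefficient $r\ne0$ at some $e_\zeta$ with $\zeta>\xi$, and $u_{\xi\zeta}^n m=m+nre_\xi$ for all $n$. Consequently:
\begin{enumerate}
\item[(a)] $\Fix_U(M/M_\xi)=M_{\xi+1}/M_\xi$ for all $\xi<\lambda$;
\item[(b)] $U$ fixes $M_1$ pointwise, and its orbits on $M\setminus M_1$ are infinite.
\end{enumerate}
These properties persist to every $W$, so the computations below are valid there.

Put $\Gamma=M_\alpha\rtimes U$. By \eqref{eq:normalizer} and (a), the tower of $U$ in $\Gamma$ is $N_\xi(U)=M_\xi\rtimes U$ for $\xi\le\alpha$. This proves the first assertion.

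The group $\Gamma$ permutes the set $M$ by the affine maps $v\mapsto m+uv$. The setwise stabilizer of $M_1$ in this action is
\[ S=(M_\alpha\cap M_1)\rtimes U=N_\Gamma(U). \]
For $X\subseteq M$, let $\Q[X]$ be the vector space having the set $X$ as a basis, so that $\Q[M]$ is a permutation module for $\Gamma$. Define
\[ K_\beta=M_\beta\oplus\Q[M],\qquad B_\xi=M_\xi\oplus\Q[M_1]\quad(1\le\xi\le\beta), \]
where $\Gamma$ acts linearly on the summand $M_\beta$ through its quotient $U$. The stabilizer of each $B_\xi$ in $\Gamma$ is $S$.

A fixed vector of a permutation module is supported on finite orbits. So (a) and (b) give $\Fix_U(K_\beta)=B_1$. They also show that in
\[ K_\beta/B_\xi\cong(M_\beta/M_\xi)\oplus\Q[M\setminus M_1], \]
the vectors fixed by $S$ form $B_{\xi+1}/B_\xi$ when $\xi<\beta$, while only $0$ is fixed when $\xi=\beta$. By \eqref{eq:normalizer} and induction, the tower of $U$ in $K_\beta\rtimes\Gamma$ therefore satisfies
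\[ N_\xi(U)=B_\xi\rtimes S\quad(1\le\xi\le\beta),\qquad N_{\beta+1}(U)=N_\beta(U). \]
The $B_\xi$ are nonzero and strictly increasing, so the height is $\beta$. For a direct sum of copies of $K_\beta$, the same computation applies with each $B_\xi$ replaced by the direct sum of its copies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Given $\alpha<\lambda$, take $U\le\Gamma$ and the $K_\beta$ from Lemma \ref{lem:algebra}, then $\D$ from Theorem \ref{thm:threads}, and then $G$ from Lemma \ref{lem:coding}. Since $\New^V(\D)=0$, the automorphism tower of $G$ has height $\alpha$ in $V$. If $0<\beta<\lambda$, then in the corresponding extension $W$ the module $\New^W(\D)$ is a direct sum of one or more copies of $K_\beta$, and the tower of $G$ has height $\beta$.
\end{proof}

\section{Removing the cardinal arithmetic}\label{sec:zfc}

Lemmas \ref{lem:coding} and \ref{lem:algebra} are theorems of \ZFC. The hypothesis of the Main Theorem entered only in Theorem \ref{thm:threads}, and a different diagram makes it unnecessary.

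\begin{thm}\label{thm:ccc}
Given a group $\Gamma$ and $\Gamma$-modules $K_\beta$ for $0<\beta<\lambda$, there is a diagram $\D$ such that each $K_\beta$ is isomorphic to $\New^W(\D)$ for some c.c.c.\ extension $W$.
\end{thm}

Using this in place of Theorem \ref{thm:threads} in the last proof, we obtain:

\begin{cor}\label{cor:zfc}
Statement \ref{statement} is provable in \ZFC, and the forcing can be taken to be c.c.c.
\end{cor}

The idea is to build a connected space that c.c.c.\ forcing breaks into exactly two pieces. The forcing is a relative of the familiar one for uniformizing colorings of a ladder system (for this notion see \cite{DS78}), and the space comes from a diagonalization in the style of Bernstein. Baldwin, Laskowski and Shelah \cite{BLS93} gave earlier examples of isomorphisms created by c.c.c.\ forcing.

Fix a strong limit cardinal $\kappa>\lambda$ of cofinality $\omega$, so that $\kappa^{\aleph_0}=2^\kappa$. Let $T={}^{<\omega}\kappa$. A \emph{branch} always means a ground model element of ${}^\omega\kappa$. The branches carry the product of the discrete topologies.

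\begin{lem}\label{lem:labels}
There is a function $\ell$ from the branches to $T$ with the following property. Let $C$ be a closed set of $(k+1)$-tuples of branches, and let $s_0,\dots,s_k\in T$. Suppose that $2^\kappa$ branches occur as $\eta_0$ in one-to-one tuples $\vec\eta\in C$ with $\ell(\eta_j)=s_j$ for $1\le j\le k$. Then $2^\kappa$ branches occur as $\nu_0$ in tuples $\vec\nu\in C$ with $\ell(\nu_j)=s_j$ for $0\le j\le k$.
\end{lem}

\begin{proof}
The spaces involved have bases of size $\kappa$, so there are $2^\kappa$ tasks $(C,s_0,\dots,s_k)$. List them in order type $2^\kappa$, each appearing $2^\kappa$ times, and define $\ell$ by recursion. At each stage, look for a one-to-one tuple $\vec\nu\in C$ such that $\nu_0$ has no value yet and every other $\nu_j$ has either no value or the value $s_j$. If there is one, choose one and set $\ell(\nu_j)=s_j$ for all $j\le k$. At the end, give the remaining branches arbitrary values.

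Suppose that a task satisfies the hypothesis for the finished function $\ell$. At any stage fewer than $2^\kappa$ branches have values, so one of the tuples $\vec\eta$ in the hypothesis was eligible. Hence we acted whenever this task came up, each time with a new $\nu_0$.
\end{proof}

The case $k=0$ shows that every node is $\ell(\eta)$ for $2^\kappa$ branches $\eta$. We think of $\ell(\eta)$ as the limit of $\eta$. Put $T_\eta=\{\eta\rest n\mid n<\omega\}\cup\{\ell(\eta)\}$. A function $y$ defined on $T_\eta$ is \emph{continuous along $\eta$} if $y(\eta\rest n)=y(\ell(\eta))$ for all large $n$. A function on $T$ is \emph{continuous} if it is continuous along every branch.

For $\beta<\lambda$, including $\beta=0$, the conditions of $\PP_\beta$ are the functions
\[ p:\bigcup_{\eta\in[p]}T_\eta\longrightarrow2, \]
where $[p]$ is a finite set of branches, $p$ is continuous along each of them, and on the nodes $\langle i\rangle$ of its domain, $p(\langle i\rangle)=1$ exactly when $i=\beta$. The order is reverse inclusion. If $\eta\notin[p]$, then $T_\eta$ meets $\dom p$ in a finite set and has at most two nodes of length one, so $p$ can be extended to $T_\eta$. The union of the generic filter is therefore a continuous function $x:T\to2$, with $x(\langle i\rangle)=1$ exactly when $i=\beta$.

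Say that $p$ is \emph{settled by $n$} if, for each $\eta\in[p]$, the node $\ell(\eta)$ has length at most $n$ and $p$ is constant on $\{\eta\rest h\mid h\ge n\}$. Every condition is settled by all large $n$. Let $p|n$ be the restriction of $p$ to nodes of length at most $n$, which is a finite function. If $p$ is settled by $n$, then $p(t)=p(t\rest n)$ for all $t\in\dom p$, where $t\rest n=t$ for shorter $t$. It follows that:
\begin{enumerate}
\item[$(\ast)$] If $p$ and $q$ are settled by $n$ and $(p|n)\cup(q|n)$ is a function, then $p\cup q$ is a condition.
\end{enumerate}
Among uncountably many conditions, uncountably many are settled by the same $n$. Since the finite partial functions from $T$ to $2$ form a c.c.c.\ order, $(\ast)$ shows that $\PP_\beta$ is c.c.c.

\begin{lem}\label{lem:two}
After forcing with $\PP_\beta$, every continuous function from $T$ into a ground model set is constant on $x^{-1}(0)$ and on $x^{-1}(1)$.
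\end{lem}

\begin{proof}
Otherwise there are a condition $p$, nodes $s,s'\in\dom p$ with $p(s)=p(s')$, a name $\dot y$ and some $m\in V$ such that $p$ forces that $\dot y$ is continuous and $\dot y(s)=m\ne\dot y(s')$.

For each of the $2^\kappa$ branches $\eta$ with $\ell(\eta)=s$, choose $p_\eta\le p$ with $\eta\in[p_\eta]$, and $n\ge1$, such that $p_\eta$ is settled by $n$ and forces $\dot y(\eta\rest h)=m$ for all $h\ge n$. List $[p_\eta]$ without repetition as $\vec\eta=(\eta_0,\dots,\eta_k)$, with $\eta_0=\eta$. Since $\cf(2^\kappa)>\kappa$, there is a set $Z$ of $2^\kappa$ such branches on which the data
\[ n,\quad k,\quad f=p_\eta|n,\quad \eta_j\rest n,\quad s_j=\ell(\eta_j)\qquad(j\le k) \]
do not depend on $\eta$. Put $g(t)=f(t\rest n)$ whenever this is defined. Then $g$ extends $p_\eta$ for every $\eta\in Z$, and hence extends $p$.

By Lemma \ref{lem:labels}, the closure of $\{\vec\eta\mid\eta\in Z\}$ contains a tuple $\vec\nu$ with $\ell(\nu_0)=s'$ and $\ell(\nu_j)=s_j$ for $1\le j\le k$. Since $\nu_j\rest n=\eta_j\rest n$ for $\eta\in Z$, the function $g$ is defined along $\nu_j$, with eventual value $g(s_j)$. This equals $g(\ell(\nu_j))$, even for $j=0$, because $s_0=s$ and $p(s)=p(s')$. So the restriction $q$ of $g$ to $\dom p\cup\bigcup_{j\le k}T_{\nu_j}$ is a condition below $p$.

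As $q$ forces that $\dot y$ has eventual value $\dot y(s')$ along $\nu_0$, there are $r\le q$ and $h\ge n$ such that $r$ forces $\dot y(\nu_0\rest h)\ne m$. Choose $N\ge h$ such that $r$ is settled by $N$, and then $\eta\in Z$ with $\eta_j\rest N=\nu_j\rest N$ for all $j\le k$. Each node in the domain of $p_\eta|N$ is an initial segment of some $\nu_j$ or is one of $s,s_1,\dots,s_k$, and so lies in $\dom q$. Both $p_\eta$ and $q$ are restrictions of $g$, so $p_\eta|N\subseteq q\subseteq r$. By $(\ast)$, $p_\eta$ and $r$ are compatible. But $\nu_0\rest h=\eta\rest h$, so $p_\eta$ forces $\dot y(\nu_0\rest h)=m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ccc}]
For $0<\gamma<\lambda$ and $t\in T$, let $D_{\gamma,t}=0$ if $t=\langle i\rangle$ with $i\ne\gamma$, and let $D_{\gamma,t}=K_\gamma$ otherwise. For each branch $\eta$, let $D_{\gamma,\eta}$ be the submodule of $\prod_{t\in T_\eta}D_{\gamma,t}$ consisting of the functions continuous along $\eta$. Each such function is determined by finitely many of its values and the point where it becomes constant, so forcing adds no new ones. Let $\D$ consist of all these modules and the evaluation maps $D_{\gamma,\eta}\to D_{\gamma,t}$ for $t\in T_\eta$. In any $W$, a thread amounts to a sequence of continuous functions $y_\gamma:T\to K_\gamma$ such that $y_\gamma(\langle i\rangle)=0$ whenever $i\ne\gamma$.

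Force with $\PP_\beta$ and apply Lemma \ref{lem:two}. Every $y_\gamma$ vanishes at $\langle\lambda\rangle$, and hence on $x^{-1}(0)$. If $\gamma\ne\beta$, then $y_\gamma$ also vanishes at $\langle\beta\rangle$, and hence everywhere. For $\beta=0$ this shows that the extension has no nonzero thread, so $\Th^V(\D)=0$. For $\beta>0$, the remaining function $y_\beta$ has the form $t\mapsto x(t)a$ with $a\in K_\beta$, and every $a$ occurs. Thus $\New^W(\D)\cong K_\beta$.
\end{proof}

The forcing of Section \ref{sec:construction} is highly closed but needs cardinal arithmetic, whereas $\PP_\beta$ needs no hypothesis but adds reals. We do not know whether the two advantages can be combined.

\begin{question}
Does \ZFC\ prove Statement \ref{statement} with forcing that adds no reals?
\end{question}

\end{document}
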